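\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathop{\bf E\/}}
\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wdt}{\operatorname{width}}
\newcommand{\dpt}{\operatorname{depth}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}

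\title{Sublinear Prophet Inequalities for\\ Arbitrary Matroids of Linear Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prophet inequalities under the intersection of $q$ arbitrary matroids. If $r$ is the size of the largest feasible set, a competitive ratio of $O(\min\{q,r\})$ is classical, and it is an open problem whether some instance forces a ratio of $\Omega(q)$. We show that no instance with $r=O(q)$ does. For every constant $K$ and all large $q$, the ratio $q/K$ is achievable whenever $r\le Kq$. Equivalently, every instance has ratio $o(q+r)$. The matroids need not be representable. A known lower bound of $q^{1-o(1)}$ holds in the same range, so the saving cannot be polynomial. The case $r\gg q$ remains open.

Our algorithm assembles its solution from elements of different offline solutions. It rests on an extremal statement: for fixed $t$ and $\beta>0$ and large $q$, any $q^{\beta q}$ common independent $t$-tuples include $t$ that can be mixed, one entry from each, into a common independent set. To prove it, we give a version of the spread lemma in which the surviving elements remain spread with respect to the flats of all $q$ matroids.
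\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

Prophet inequalities measure the cost of deciding online when the distribution of the input is known. Elements with independent random values arrive one at a time. Each must be accepted or rejected on arrival, and the accepted set must stay feasible. The benchmark is a prophet who sees all values in advance. The online algorithm loses only a factor of $2$ when one element may be accepted \cite{KS77,SC84}, and more generally when the feasible sets form a matroid \cite{KW12}.

Many allocation problems impose several constraints at once, and a standard model for them is the intersection of $q$ matroids. Here Kleinberg and Weinberg \cite{KW12} proved a competitive ratio of $4q-2$. Whether the linear dependence on $q$ is necessary is a basic open problem, raised again in \cite{CCFPW22,SVW23}. A ratio of $\Omega(q)$ requires feasible sets of size $\Omega(q)$, since accepting a single element is $2r$-competitive when no feasible set has more than $r$ elements. The first place to look for a tight instance is therefore $r=\Theta(q)$.

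This is where the original attempt was made. Take $r^r$ disjoint groups of $r$ elements, and call a set feasible if it lies inside one group. Each element has value $1$ with probability $1/r$ and value $0$ otherwise \cite{BIK07,KW12}. With constant probability the prophet finds a group consisting entirely of ones. An online algorithm is tied to a group by its first choice and earns at most $2$ in expectation. It was initially claimed that $O(r)$ matroids describe this constraint, which would give an $\Omega(q)$ lower bound, but the claim was incorrect (see \cite{SVW23}). Recently, Fotakis, Platanos and Tolias \cite{FPT26} showed that $r^{1+o(1)}$ partition matroids suffice.

This leaves the possibility that a different instance of rank $O(q)$, perhaps built from much more general matroids, has ratio $\Omega(q)$. We rule this out.

\subsection{Our contributions}

Our main result (Theorem~\ref{thm:main}) is a prophet inequality with ratio $o(q)$ for every intersection of $q$ matroids of rank $O(q)$. The matroids, the value distributions and the number of elements are arbitrary, and the algorithm does not need to know the arrival order. It follows that a rank-$r$ instance with ratio $\Omega(r)$ can never be described by $O(r)$ matroids. To our knowledge, nothing asymptotically better than $O(\min\{q,r\})$ was known for arbitrary matroids in terms of these parameters.

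On the technical side, we prove a theorem on mixing common independent sets (Theorem~\ref{thm:tuples}) with a threshold of the form $q^{o(q)}$. Pigeonhole arguments pay a power of $q$ per matroid, which is too much for our application. The main tool is a strengthening of the spread lemma (Theorem~\ref{thm:halving}).

The result has three limitations. It does not decide whether the ratio is $o(q)$ when $r/q$ is unbounded, so the general problem is not settled. The improvement is qualitative: to gain a factor $K$, our proof needs $q$ to exceed a tower-type function of $K$. Finally, the algorithm is not computationally efficient.

Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:warmup} treats instances with few active elements, and Section~\ref{sec:general} gives the general algorithm.

\subsection{Related work}

Three lines of work are relevant. The first concerns matroid intersection. After \cite{KW12}, the ratio was improved to $e(q+1)$ by Feldman, Svensson and Zenklusen \cite{FSZ16}. A ratio of $q+1$ was obtained for random order \cite{AW18} and for partition matroids \cite{CCFPW22}; see \cite{MNV26} for recent work on matchoids. The lower bound of $\Omega(\sqrt q)$ from \cite{KW12} was raised to $q^{1/2+\Omega(1/\log\log q)}$ by Saxena, Velusamy and Weinberg \cite{SVW23}. The closest work to ours is \cite{FPT26}, which proves two lower bounds. One is $\Omega(q/\log q)$, on an instance whose rank is exponential in $q$. The other is $q\exp(-O(\sqrt{\log q}))$, on the group instance above, whose rank is at most $q$. The second bound shows that our $o(q)$ cannot be replaced by $q^{1-\varepsilon}$.

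The second line concerns general downward-closed constraints on $n$ elements. For binary values, Rubinstein \cite{Rub16} proved a ratio of $O(\log n)$, and Zhang \cite{Zha26} improved it to $O(\log n/\log\log n)$. These bounds are $o(q)$ only when $n=q^{o(q)}$. Our warm-up is an adaptation of Rubinstein's argument, and the new work is for instances beyond its reach.

The third line is extremal set theory. Theorem~\ref{thm:tuples} is a relative of the two-families theorem of Bollob\'as \cite{Bol65}, which was extended to subspaces by Lov\'asz \cite{Lov77} and F\"uredi \cite{Fur84}. Those extensions use a linear representation. For arbitrary matroids, the known kernels for $q$-matroid intersection have size $q^{O(q)}$ at constant solution size \cite{HW23,HKKT26}. The spread lemma is due to Alweiss, Lovett, Wu and Zhang \cite{ALWZ21}, with a sharpening by Frankston, Kahn, Narayanan and Park \cite{FKNP21}. We use their scheme of covering a set over several rounds, in the planted formulation of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ22}. We also use the greedy decomposition into spread pieces of Kupavskii and Zakharov \cite{KZ24}.

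\section{Problem statement and preliminaries}\label{sec:prelim}

\subsection{Prophet inequalities for matroid intersection}

An instance consists of matroids $M_1,\dots,M_q$ on a finite ground set $E$, together with independent nonnegative values $(V_e)_{e\in E}$ of finite mean. A set is \emph{feasible} if it is independent in all $q$ matroids. The \emph{rank} $r$ of the instance is the largest size of a feasible set. We delete every element that is a loop in some matroid, so all singletons are feasible.

An adversary fixes the arrival order before the values are drawn. The algorithm knows the matroids and the distributions, but not the order. When $e$ arrives, the algorithm sees $e$ and $V_e$ and decides irrevocably whether to accept it. We write $\ALG$ for the expected total value accepted, and
\[
\OPT=\E\Big[\max_{S\text{ feasible}}\ \sum_{e\in S}V_e\Big].
\]
The algorithm has \emph{ratio} $\rho$ if $\ALG\ge\OPT/\rho$ for every order. We use two classical results. There is a threshold rule that accepts at most one element and earns at least $\frac12\E[\max_eV_e]$ \cite{KS77,SC84,KW12}. Every instance admits ratio $4q-2$ \cite{KW12}.

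\subsection{The binary problem}

In the \emph{binary problem}, each element $e$ is \emph{active} independently with probability $p_e$, and the goal is to accept a large feasible set of active elements. For $X\subseteq E$ we write $p(X)=\sum_{e\in X}p_e$. The probability that $X$ has no active element is at most $\exp(-p(X))$.

\subsection{Preliminaries}

We write $[n]=\{1,\dots,n\}$. The phrase ``for large $q$'' and all $o(1)$ terms depend only on the constants fixed in the statement at hand, and never on the instance.

We use standard matroid terminology \cite{Oxl11}. A \emph{flat} is a set equal to its span. Intersections of flats are flats, and a proper subflat of a flat has strictly smaller rank. A \emph{hyperplane} is a flat whose rank is one less than that of the matroid. The \emph{truncation} to rank $t$ keeps the independent sets of size at most $t$. The next fact follows by applying $t$ principal extensions \cite[Section~7.2]{Oxl11}.

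\begin{fact}[Free points]\label{fact:free}
Let $M$ be a matroid on $E$ with flats $\Phi_1,\dots,\Phi_t$. There is a matroid $\widehat M$ on $E\cup\{z_1,\dots,z_t\}$ such that, for all $X\subseteq E$ and $J\subseteq[t]$,
\[
\rk_{\widehat M}\big(X\cup\{z_j:j\in J\}\big)=\min_{I\subseteq J}\Big(\rk_M\Big(X\cup\bigcup_{j\in I}\Phi_j\Big)+|J\setminus I|\Big).
\]
In particular, $\widehat M$ extends $M$, has the same rank, and $z_j$ lies in the span of $\Phi_j$.
\end{fact}

Now suppose that $M_1,\dots,M_q$ all have rank $t$. A \emph{box} is a tuple $\Phi=(\Phi_c)_{c\in[q]}$ in which $\Phi_c$ is a flat of $M_c$. We write $e\in\Phi$ if $e\in\Phi_c$ for every $c$. A box $F$ is a \emph{sub-box} of $\Phi$ if $F_c\subseteq\Phi_c$ for every $c$. Its width and depth relative to $\Phi$ are
\[
\wdt(F)=|\{c:F_c\ne\Phi_c\}|,\qquad \dpt(F)=\sum_{c\in[q]}\big(\rk_{M_c}\Phi_c-\rk_{M_c}F_c\big).
\]
They satisfy $\wdt(F)\le\dpt(F)\le t\cdot\wdt(F)$.

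\begin{definition}\label{def:spread}
A distribution $\nu$ on $E$ is \emph{$R$-spread in $\Phi$} if it is supported on elements of $\Phi$, and $\Pr_{e\sim\nu}[e\in F]\le R^{-\wdt(F)}$ for every sub-box $F$ of $\Phi$.
\end{definition}

Conditioning an $R$-spread distribution on an event of probability at least $1/2$ leaves it $(R/2)$-spread.

\section{Overview of our Techniques}\label{sec:overview}

When $r=O(q)$, the problem reduces to a binary one in which the prophet collects $\Theta(q)$ active elements. A ratio of $O(q)$ then promises only a constant number of elements. We have to accept $t$ of them, for an arbitrarily large constant $t$. The discussion in this section is informal.

\subsection{Natural approaches that fail}

The simplest strategy is to sample an offline solution and accept its active elements. If the activation probabilities are about $1/q$, this yields only $O(1)$ elements. In that case, however, the prophet can succeed only if there are $q^{\Omega(q)}$ different solutions. It is natural to hope that so many solutions can be \emph{mixed}, so that elements from different solutions together form a feasible set.

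For partition matroids with unit capacities this is easy. Suppose that we have $N$ feasible $t$-tuples, and give each block of each matroid a random color in $[t]$. Call a tuple well colored if all blocks containing its $j$-th entry have color $j$, for every $j$. This happens with probability $t^{-tq}$. If $N\ge t\cdot t^{tq}$, some coloring has $t$ well-colored tuples, and these can be mixed.

In an arbitrary matroid, coloring the parallel classes removes only the circuits of size two. Already for collinear triples, there is no reason for a large product set to avoid them all. One can instead apply the pigeonhole principle one matroid at a time, as in the sunflower lemma of Erd\H{o}s and Rado \cite{ER60}. This costs a factor of about $q$ per matroid and needs at least about $q^{q}$ solutions. We are guaranteed only $q^{\beta q}$, where $\beta$ tends to $0$ as the desired gain grows.

\subsection{Main ideas}

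\paragraph{Two regimes.} If the expected number of relevant active elements is at most $q^{\beta q}$, a direct argument works for any downward-closed constraint. Otherwise we obtain a random feasible $t$-tuple in which each entry has very many alternatives. We call the $t$ positions \emph{slots}. After a cheap conditioning, the distribution of each slot is $q^{\gamma}$-spread in a box, for a small constant $\gamma>0$.

\paragraph{Filling one slot at a time.} In each matroid, we represent every unfilled slot by a free point on its flat. The free points and the accepted elements form a basis. Consider two unfilled slots, and contract the other $t-2$ members of this basis. What remains has rank two, so the only possible conflict between the two slots is a parallel pair. Such conflicts can be removed by randomly dividing the parallel classes between the two slots. Circuits of every size are thus handled as pairs.

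\paragraph{Staying spread.} The spread lemma says that some element of each slot survives this random division. That is not enough, because the next division depends on the element we accept. The survivors must again be spread with respect to \emph{all} flats. To achieve this, we follow the planted proof of the spread lemma, which starts from one sample and resamples it from a posterior distribution. We split the posterior into spread pieces and resample only within the piece of the original sample. If a flat is forced on the new sample, it then also contains the original sample. The original sample is independent of the random division, so this is unlikely.

\medskip
These ideas give the following theorem.

\begin{theorem}\label{thm:main}
For every $K\ge1$ there is $q_0$ such that every instance with $q\ge q_0$ matroids and rank $r\le Kq$ admits an online algorithm with ratio $q/K$.
\end{theorem}

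If $r>Kq$, then the ratio $4q-2$ is at most $4r/K$. Hence we obtain a bound for all instances.

\begin{corollary}
For every $\varepsilon>0$ and large $q$, every instance with $q$ matroids and rank $r$ admits an online algorithm with ratio $\varepsilon(q+r)$.
\end{corollary}

The combinatorial content of the proof is the following statement, which we derive in Appendix~\ref{app:tuples}.

\begin{theorem}\label{thm:tuples}
Fix $t\ge1$ and $\beta>0$, and let $q$ be large. Let $M_1,\dots,M_q$ be matroids on a common ground set, and let $N\ge q^{\beta q}$. For each $x\in[N]$, let $e_{x,1},\dots,e_{x,t}$ be distinct elements forming a common independent set. Then there are distinct $x_1,\dots,x_t\in[N]$ such that $e_{x_1,1},\dots,e_{x_t,t}$ are distinct and form a common independent set.
\end{theorem}

\section{Warm-up: Instances with few active elements}\label{sec:warmup}

In this section we consider the binary problem for an arbitrary downward-closed family $\calI$ of feasible sets. Following Rubinstein \cite{Rub16}, the algorithm accepts an element only if a large completion remains reasonably likely.

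\begin{lemma}\label{lem:few}
Let $t,k\ge1$ be integers and let $\Lambda\ge\max\{1,p(E)\}$. Suppose that, with probability at least $w_0>0$, there is a feasible set of $tk$ active elements. Put
\[
\lambda=\frac k3\Big(\frac{w_0}{2(2\Lambda)^t}\Big)^{1/k}.
\]
Then some online algorithm accepts $t$ active elements with probability at least $1-t\exp(-\lambda)$.
\end{lemma}

\begin{proof}
For disjoint $A,Y\subseteq E$ and $0\le i\le t$, let $\varphi_i(A,Y)$ be the probability that $Y$ contains a set $S$ of $(t-i)k$ active elements with $A\cup S\in\calI$. Let $w_i=w_0(2\Lambda)^{-i}$. Write $Y_e$ for the set of elements that arrive after $e$, which the algorithm knows when $e$ arrives.

Suppose that the algorithm has accepted a set $A$ with $|A|=i<t$. It accepts the next active element $e$ for which $\varphi_{i+1}(A+e,Y_e)\ge w_{i+1}$. This condition implies $A+e\in\calI$.

Let $Y$ be the set of elements that arrive after the $i$-th acceptance, with $Y=E$ if $i=0$. Then $\varphi_i(A,Y)\ge w_i$, by the acceptance rule if $i>0$ and by hypothesis if $i=0$. Define
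\[
G=\{e\in Y:\varphi_{i+1}(A+e,Y_e)\ge w_{i+1}\}.
\]
Consider a set $S$ witnessing the event that defines $\varphi_i(A,Y)$. If its first $k$ elements all lie in $G$, then $G$ contains $k$ active elements. This has probability at most $p(G)^k/k!\le(3p(G)/k)^k$. Otherwise one of them is an active element $e\in Y\setminus G$, and the last $(t-i-1)k$ elements of $S$ witness the event that defines $\varphi_{i+1}(A+e,Y_e)$. That event is independent of whether $e$ is active. Therefore
\[
w_i\le\Big(\frac{3p(G)}k\Big)^k+\sum_{e\in Y\setminus G}p_e\,w_{i+1}\le\Big(\frac{3p(G)}k\Big)^k+\frac{w_i}2 .
\]
Since $w_i\ge w_t$, we get $p(G)\ge\lambda$. The activations in $Y$ are independent of the history, so the algorithm accepts another element with probability at least $1-\exp(-\lambda)$. A union bound over $i$ completes the proof.
\end{proof}

\section{A sublinear ratio for all Matroids}\label{sec:general}

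Fix $K\ge1$ and an instance with $r\le Kq$. If $\OPT=0$ there is nothing to prove. Otherwise we rescale so that $\OPT=q$, and our goal becomes $\ALG\ge K$. Set
\[
\alpha=\frac1{16K^2},\qquad t=\lceil8K^2\rceil,\qquad \beta=\frac{\alpha}{16t^2}.
\]
For large $q$, we may make the following assumptions.

\begin{enumerate}[label=\textbf{(Assumption \arabic*)},leftmargin=*]
\item The problem is binary, and with probability at least $\alpha$ there is a feasible set of at least $\alpha q$ active elements. It suffices to accept $t$ active elements with probability at least $1/2$.
\item There is a distribution $\mu$ on tuples $(f_1,\dots,f_t)$ of distinct elements forming a feasible set, such that $\Pr_\mu[f_j=e]\le q^{-\beta q}p_e$ for all $j\in[t]$ and $e\in E$.
\item Every matroid has rank exactly $t$.
\end{enumerate}

\paragraph{Assumption 1.} If $\E[\max_eV_e]\ge2K$, the single-choice rule earns at least $K$. So suppose not. By Markov's inequality, with probability at least $1/2$ no value exceeds $4K$. By independence,
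\[
2K>\E\big[\max_eV_e\big]\ge\sum_e\E\big[V_e\one\{V_e>4K\}\big]\cdot\Pr[V_f\le4K\text{ for all }f\ne e]\ge\frac12\sum_e\E\big[V_e\one\{V_e>4K\}\big].
\]
Hence values above $4K$ contribute at most $4K\le q/4$ to $\OPT$. Values of at most $1/(4K)$ contribute at most $r/(4K)\le q/4$. The remaining values contribute at least $q/2$, and each of them is at most $4K$.

Call $e$ active if $V_e>1/(4K)$, and let $X$ be the largest size of a feasible set of active elements. We have shown that $\E[X]\ge q/(8K)$. Since $X\le Kq$, it follows that $\Pr[X\ge q/(16K)]\ge\alpha$, and $q/(16K)\ge\alpha q$. Accepting $t$ active elements with probability at least $1/2$ earns at least $t/(8K)\ge K$.

\paragraph{Assumption 2.} Let $s=\lceil\alpha q\rceil$. Condition on $X\ge s$, and let $O$ be a feasible set of exactly $s$ active elements, chosen by a fixed rule. Let $x_e$ be the conditional probability that $e\in O$, so that $\sum_ex_e=s$. Call $e$ \emph{rare} if $x_e\le q^{-2\beta q}p_e$, and \emph{common} otherwise. The set $E_0$ of common elements satisfies $p(E_0)\le s\,q^{2\beta q}$.

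Suppose first that, with conditional probability at least $1/2$, at least $s/2$ elements of $O$ are common. Apply Lemma~\ref{lem:few} to $E_0$ with
\[
k=\Big\lfloor\frac s{2t}\Big\rfloor\ge\frac{\alpha q}{4t},\qquad w_0=\frac\alpha2,\qquad\Lambda=s\,q^{2\beta q}.
\]
We have $2\beta qt/k\le8\beta t^2/\alpha=1/2$, and $(w_0/(2(2s)^t))^{1/k}=1-o(1)$. So $\lambda\ge(1-o(1))k/(3\sqrt q)$, which tends to infinity. The algorithm of the lemma accepts $t$ active elements with probability $1-o(1)$, and we are done.

Otherwise, with conditional probability at least $1/2$, the set $O$ has at least $s/2\ge t$ rare elements. Condition on this as well, and let $f_1,\dots,f_t$ be $t$ of them, chosen by a fixed rule. For rare $e$ we get $\Pr[f_j=e]\le2x_e\le q^{-\beta q}p_e$, and for common $e$ this probability is zero. We take $\mu$ to be the law of this tuple.

\paragraph{Assumption 3.} By Assumption 2, every matroid has rank at least $t$. Truncating to rank $t$ does not change which sets of size at most $t$ are feasible.

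\medskip
Theorem~\ref{thm:main} therefore follows from the next statement, which we prove in the rest of this section.

\begin{theorem}\label{thm:mix}
Fix any $t\ge1$ and $\beta>0$. Under Assumptions 2 and 3, with probability $1-o(1)$, Algorithm~\ref{alg:mix} accepts a feasible set of $t$ active elements $g_1,\dots,g_t$ in which each $g_j$ lies in the support of $f_j$.
\end{theorem}

\subsection{Description of the algorithm}\label{sec:description}

The algorithm first chooses a box for each slot. Let $\gamma_0=\min\{1,\beta/(2t^2)\}$. Measuring depth relative to the box $(E,\dots,E)$, choose boxes $\Phi_1,\dots,\Phi_t$ that maximize
\begin{equation}\label{eq:score}
\Pr_\mu[f_j\in\Phi_j\text{ for all }j]\cdot q^{\gamma_0\sum_j\dpt(\Phi_j)}.
\end{equation}
Let $\mu^*$ be $\mu$ conditioned on the event in \eqref{eq:score}, and let $\nu_j$ be the law of $f_j$ under $\mu^*$. For each $c\in[q]$, apply Fact~\ref{fact:free} to $M_c$ and the flats $\Phi_{1,c},\dots,\Phi_{t,c}$. This gives a matroid $\widehat M_c$ of rank $t$ with free points $z_{1,c},\dots,z_{t,c}$. The boxes and the free points never change.

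The \emph{state} of the algorithm consists of the accepted set $A$, the set $J\subseteq[t]$ of unfilled slots, and a distribution $\nu_j$ supported on $\Phi_j$ for each $j\in J$. We write
\[
B_c=A\cup\{z_{j,c}:j\in J\}.
\]

\begin{definition}\label{def:sound}
A state is \emph{sound} if the following hold for every $c\in[q]$.
\begin{enumerate}[(i)]
\item $B_c$ is a basis of $\widehat M_c$.
\item $B_c-z_{j,c}+e$ is a basis of $\widehat M_c$ for all $j\in J$ and $e\in\supp\nu_j$.
\end{enumerate}
Distinct slots $i,j\in J$ are \emph{separated} if $B_c-z_{i,c}-z_{j,c}+g+e$ is a basis of $\widehat M_c$ for all $c\in[q]$, $g\in\supp\nu_i$ and $e\in\supp\nu_j$.
\end{definition}

Both properties are preserved when supports shrink. In each iteration, the algorithm separates all pairs of unfilled slots and then accepts the first active element in the support of any of them.

\begin{algorithm}[ht]
\caption{Mixing solutions online}\label{alg:mix}
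\begin{algorithmic}
\State Compute the boxes $\Phi_j$, the distributions $\nu_j$ and the free points $z_{j,c}$
\State $A\gets\emptyset$, $J\gets[t]$
\While{$J\ne\emptyset$}
  \For{each pair $\{i,j\}\subseteq J$}
    \State Update $\nu_i$ and $\nu_j$ so that $i$ and $j$ are separated \Comment{Lemma~\ref{lem:separate}}
  \EndFor
  \State Wait for the first active $g\in\bigcup_{j\in J}\supp\nu_j$, and \textbf{fail} if there is none
  \State Let $i\in J$ satisfy $g\in\supp\nu_i$
  \State Accept $g_i=g$, and set $A\gets A+g$, $J\gets J-i$
  \State Let $Y$ be the set of elements that have not yet arrived
  \For{$j\in J$}
    \State If $\nu_j(Y)<1/2$ then \textbf{fail}; otherwise condition $\nu_j$ on $Y$
  \EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{A spread lemma for flats}

The separation step relies on the following theorem. The usual spread lemma \cite{ALWZ21,FKNP21} would give one element $e$ with $a(e)\subseteq W$. We obtain a distribution on such elements that is again spread in the box. The proof is in Appendix~\ref{app:halving}.

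\begin{theorem}\label{thm:halving}
For every $t\ge1$ and $\gamma\in(0,1]$ there are $\gamma'\in(0,\gamma]$ and $D\ge1$ such that the following holds for large $q$. Let $M_1,\dots,M_q$ have rank $t$, and let $\nu$ be $q^\gamma$-spread in a box $\Phi$. Let $\calA$ be a finite set, and assign to each $e\in\supp\nu$ a set $a(e)\subseteq\calA$ of size at most $q$, so that
\begin{equation}\label{eq:atoms}
\Pr_{e\sim\nu}[Y\subseteq a(e)]\le q^{-\gamma|Y|}\qquad\text{for all }Y\subseteq\calA .
\end{equation}
Let $W$ be a uniformly random subset of $\calA$. With probability at least $2/3$, there is a distribution $\nu'$ such that
\begin{enumerate}[(i)]
\item $\nu'(e)\le D^q\,\nu(e)$ for every $e$;
\item $a(e)\subseteq W$ for every $e\in\supp\nu'$;
\item $\nu'$ is $q^{\gamma'}$-spread in $\Phi$.
\end{enumerate}
\end{theorem}

\subsection{Separating two slots}

\begin{lemma}\label{lem:separate}
Fix $t$ and $\gamma$, let $\gamma'$ and $D$ be as in Theorem~\ref{thm:halving}, and let $q$ be large. Consider a sound state and distinct $i,j\in J$ such that $\nu_i$ and $\nu_j$ are $q^\gamma$-spread in $\Phi_i$ and $\Phi_j$. Then there are distributions $\nu_i'\le D^q\nu_i$ and $\nu_j'\le D^q\nu_j$, which are $q^{\gamma'}$-spread in $\Phi_i$ and $\Phi_j$, and for which $i$ and $j$ are separated.
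\end{lemma}

\begin{proof}
For each $c$, let $G_c=B_c-z_{i,c}-z_{j,c}$. This is an independent set of size $t-2$ in $\widehat M_c$. If $y$ is $z_{i,c}$, $z_{j,c}$, or an element of either support, then by soundness $G_c+y$ is an independent set of size $t-1$. Thus $h_c(y)=\spn(G_c+y)$ is a hyperplane of $\widehat M_c$. For $g\in\supp\nu_i$ and $e\in\supp\nu_j$, the set $G_c+g+e$ is a basis exactly when $h_c(g)\ne h_c(e)$.

Call $c$ \emph{contested} if no hyperplane containing $G_c$ contains $\Phi_{i,c}$ or $\Phi_{j,c}$. We first show that the other coordinates cause no conflict. Suppose that a hyperplane $H\supseteq G_c$ contains $\Phi_{i,c}$. Then $H$ contains $z_{i,c}$ and every $g\in\supp\nu_i$, so $h_c(g)=H=h_c(z_{i,c})$. By soundness, $G_c+z_{i,c}+e$ is a basis for every $e\in\supp\nu_j$, so $h_c(e)\ne H$. The case $\Phi_{j,c}\subseteq H$ is symmetric.

Let $\calA$ be the set of pairs $(c,H)$ where $c$ is contested and $H\supseteq G_c$ is a hyperplane of $\widehat M_c$. For $y$ in either support, put
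\[
a(y)=\{(c,h_c(y)):c\text{ is contested}\}.
\]
We check \eqref{eq:atoms} for $\nu_i$; the same argument applies to $\nu_j$. If two members of $Y\subseteq\calA$ have the same first coordinate, then $Y\subseteq a(g)$ is impossible. Otherwise, $Y\subseteq a(g)$ implies $g\in\Phi_{i,c}\cap H$ for every $(c,H)\in Y$. Each such intersection is a flat of $M_c$, and it is a proper subflat of $\Phi_{i,c}$ because $c$ is contested. So $g$ lies in a fixed sub-box of $\Phi_i$ of width $|Y|$, which has probability at most $q^{-\gamma|Y|}$.

Let $W\subseteq\calA$ be uniformly random. Apply Theorem~\ref{thm:halving} to $\nu_i$ with $W$, and to $\nu_j$ with $\calA\setminus W$. With probability at least $1/3$ both applications succeed, and we fix such a $W$. For $g\in\supp\nu_i'$ and $e\in\supp\nu_j'$, the sets $a(g)$ and $a(e)$ are disjoint. Hence $h_c(g)\ne h_c(e)$ for every contested $c$ as well.
\end{proof}

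\subsection{Analysis}

We first check the initial state, then show that the invariants persist, and finally bound the probability of failure.

\begin{lemma}\label{lem:initial}
The initial state is sound. Each $\nu_j$ is $q^{\gamma_0}$-spread in $\Phi_j$ and satisfies $\nu_j(e)\le q^{-\beta q/2}p_e$ for all $e$.
\end{lemma}

\begin{proof}
Taking every box to be $(E,\dots,E)$ gives the value $1$ in \eqref{eq:score}. The total depth of $t$ boxes is at most $t^2q$. So the event on which we condition has probability at least $q^{-\gamma_0t^2q}\ge q^{-\beta q/2}$. With Assumption 2, this gives the bound on $\nu_j(e)$.

Replacing $\Phi_j$ by a sub-box of width $k$ increases the total depth by at least $k$. By maximality in \eqref{eq:score}, that sub-box has $\nu_j$-probability at most $q^{-\gamma_0k}$. So $\nu_j$ is $q^{\gamma_0}$-spread in $\Phi_j$.

For soundness, take any $(f_1,\dots,f_t)\in\supp\mu^*$ and any $c$. The entries are independent in $M_c$, and $f_l\in\Phi_{l,c}$ for all $l$. Therefore $\bigcup_{l\in I}\Phi_{l,c}$ has rank at least $|I|$ for every $I\subseteq[t]$. For $j\notin I$, its union with $\{f_j\}$ has rank at least $|I|+1$. By Fact~\ref{fact:free}, both $\{z_{l,c}:l\in[t]\}$ and $\{f_j\}\cup\{z_{l,c}:l\ne j\}$ have rank $t$. Every element of $\supp\nu_j$ is the $j$-th entry of such a tuple.
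\end{proof}

\begin{lemma}\label{lem:invariant}
Let $q$ be large. Until the algorithm fails, every call to Lemma~\ref{lem:separate} is valid, the state is sound, and
\begin{equation}\label{eq:density}
\nu_j(e)\le\kappa\,p_e\qquad\text{for all }j\in J\text{ and }e\in E,\qquad\text{where }\kappa=q^{-\beta q/4}.
\end{equation}
\end{lemma}

\begin{proof}
Separation and conditioning only shrink supports, so they preserve soundness. Suppose that all pairs are separated and that we accept $g\in\supp\nu_i$. The new set $B_c-z_{i,c}+g$ is a basis by condition (ii) of Definition~\ref{def:sound}. Condition (ii) for another slot $j$ in the new state is exactly the statement that $i$ and $j$ were separated. So the new state is sound.

The distributions are modified by at most $t^3$ calls to Lemma~\ref{lem:separate} and at most $t$ rounds of conditioning. Define
\[
\gamma_{n+1}=\min\{\gamma'(t,\gamma_n),\ \gamma_n/2\},
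\]
where $\gamma'$ comes from Theorem~\ref{thm:halving}. By induction, after $n\le t^3+t$ of these operations every $\nu_j$ is $q^{\gamma_n}$-spread in $\Phi_j$. All these exponents are positive constants, so every call is valid for large $q$.

Each operation multiplies point probabilities by at most $2$ or by at most $D(t,\gamma_n)^q$. Hence $\nu_j(e)\le C^q q^{-\beta q/2}p_e$ throughout, for a constant $C=C(t,\beta)$. This implies \eqref{eq:density} for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Consider one iteration, just after the separation steps, and condition on the history. Every $\nu_j$ with $j\in J$ is supported on elements that have not yet arrived, and their activations are independent of the history.

Let $P$ be the shortest prefix of the remaining arrival order such that $\nu_j(P)\ge1/4$ for some $j\in J$. By \eqref{eq:density}, a single element has probability at most $\kappa\le1/4$ under each distribution. So $\nu_l(P)\le1/2$ for all $l\in J$. Also by \eqref{eq:density},
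\[
p(P\cap\supp\nu_j)\ge\frac1{4\kappa}.
\]
With probability at least $1-\exp(-1/(4\kappa))$, the algorithm therefore accepts an element of $P$. In that case every remaining distribution keeps at least half of its mass, and the iteration does not fail.

There are $t$ iterations, so the total failure probability is $o(1)$. The set $A$ is always feasible, because it is contained in the basis $B_c$ for every $c$. Since supports only shrink, $g_j$ lies in the support of $f_j$. This proves Theorem~\ref{thm:mix}, and with it Theorem~\ref{thm:main}.
\end{proof}

\newpage
\appendix

\section{Proof of the spread lemma for flats}\label{app:halving}

Throughout this appendix the matroids have rank $t$, and width and depth are measured relative to the fixed box $\Phi$. A \emph{$\delta$-random} subset of $\calA$ contains each member independently with probability $\delta$.

We expose $W$ in a constant number of rounds. Along with an element $e$, we keep the part $T\subseteq a(e)$ that has not yet been covered.

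\begin{definition}
A distribution $\pi$ on pairs $(e,T)$ with $e\in E$ and $T\subseteq\calA$ is \emph{$(m,Q,R)$-regular} if
\begin{enumerate}[(a)]
\item $|T|\le m$ always;
\item $\Pr[Y\subseteq T]\le Q^{-|Y|}$ for all $Y\subseteq\calA$;
\item the law of $e$ is $R$-spread in $\Phi$.
\end{enumerate}
\end{definition}

\begin{lemma}[One round]\label{lem:round}
Fix $t\ge1$, $\delta,\eta\in(0,1)$ and $\gamma,\rho\in(0,1]$, and let $q$ be large. Let $\pi$ be $(m,Q,R)$-regular, where $0<m\le q$, $Q\ge q^{\gamma/2}$ and $R=q^\rho$. Let $W\subseteq\calA$ be $\delta$-random. With probability at least $1-6\eta$, there is a distribution $\pi'$ with the following properties.
\begin{enumerate}[(i)]
\item Every pair in $\supp\pi'$ has the form $(e,T\setminus W)$, where $(e,T)\in\supp\pi$ and $|T\setminus W|<m/\sqrt Q$.
\item $\pi'$ is $(m/\sqrt Q,\ Q/2,\ R^{1/(5t)})$-regular.
\item The law of $e$ under $\pi'$ is pointwise at most $(4/\delta)^q$ times its law under $\pi$.
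\end{enumerate}
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Let $n=\lceil4/\gamma\rceil$, $\delta=1/(2n)$ and $\eta=1/(18n)$. Let $W_1,\dots,W_n$ be independent $\delta$-random sets. Their union contains each member of $\calA$ independently with probability at most $1/2$, so we may couple it to lie inside $W$. For $0\le i\le n$, define
\[
m_i=q^{1-i\gamma/4},\qquad Q_i=q^\gamma/2^i,\qquad R_i=q^{\gamma/(5t)^i}.
\]
For large $q$ we have $Q_i\ge q^{\gamma/2}$, and so $m_i/\sqrt{Q_i}\le m_{i+1}$.

The law $\pi_0$ of $(e,a(e))$ for $e\sim\nu$ is $(m_0,Q_0,R_0)$-regular. Apply Lemma~\ref{lem:round} successively with $W_1,\dots,W_n$. All rounds succeed with probability at least $1-6n\eta=2/3$. After round $i$ we have an $(m_i,Q_i,R_i)$-regular distribution $\pi_i$. Every pair in its support satisfies
\[
a(e)\subseteq T\cup W_1\cup\dots\cup W_i\qquad\text{and}\qquad|T|<m_i .
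\]
Since $m_n\le1$, the final sets $T$ are empty. Take $\nu'$ to be the law of $e$ under $\pi_n$, with $\gamma'=\gamma/(5t)^n$ and $D=(4/\delta)^n$.
\end{proof}

The remaining subsections prove Lemma~\ref{lem:round}. We use the parameters
\[
j=\Big\lceil10t+\frac{10}\rho\Big\rceil,\qquad k_0=\frac{jm}{\delta^2Q},\qquad \ell=\Big\lceil\frac m{\sqrt Q}\Big\rceil,\qquad L=R^{1/(4t)}.
\]
Here $j$ is a constant and $1\le\ell\le q$. Since $k_0\le j\ell/(\delta^2q^{\gamma/4})$ and $R\le q$, for large $q$ we have
\begin{equation}\label{eq:k0}
R^{k_0/4}\le2^\ell .
\end{equation}

\subsection{The planted model}

Draw $x=(e,T)\sim\pi$ independently of $W$, and let $U=W\cup T$. For $u\subseteq\calA$, define
\[
Z(u)=\sum_{(f,S)}\pi(f,S)\,\delta^{-|S|}\,\one\{S\subseteq u\}.
\]
For fixed $S$ we have $\Pr[W\cup S=u]=\Pr[W=u]\,\delta^{-|S|}\one\{S\subseteq u\}$. Hence $\Pr[U=u]=\Pr[W=u]\,Z(u)$, and in particular
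\begin{equation}\label{eq:Z}
\Pr[Z(U)<\eta]\le\eta .
\end{equation}
The conditional law of $x$ given $U$ is
\begin{equation}\label{eq:posterior}
\pi_U(f,S)=\frac{\pi(f,S)\,\delta^{-|S|}\,\one\{S\subseteq U\}}{Z(U)}.
\end{equation}
For pairs $x_i=(e_i,T_i)$ with $i\in[n]$, define their \emph{overlap} by $\ov=\sum_i|T_i|-|\bigcup_iT_i|$. The next lemma compares samples from the posterior with samples from $\pi$.

\begin{lemma}\label{lem:replica}
For every $n\ge1$ and every set $\calE$ of $n$-tuples of pairs,
\[
\E_U\big[\one\{Z(U)\ge\eta\}\,\pi_U^{\otimes n}(\calE)\big]\le\eta^{-(n-1)}\E_{\pi^{\otimes n}}\big[\delta^{-\ov}\one_\calE\big].
\]
Moreover, $\E_{\pi^{\otimes n}}[\lambda^{\ov}]\le\exp(n^2m\lambda/Q)$ for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:posterior}, a fixed tuple $(x_1,\dots,x_n)\in\calE$ contributes
\[
\sum_{u:\,Z(u)\ge\eta}\Pr[W=u]\,Z(u)^{1-n}\prod_i\pi(x_i)\,\delta^{-|T_i|}\,\one\{T_i\subseteq u\}
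\]
to the left side. Since $\Pr[\bigcup_iT_i\subseteq W]=\delta^{|\bigcup_iT_i|}$, this is at most $\eta^{1-n}\delta^{-\ov}\prod_i\pi(x_i)$. Summing over $\calE$ gives the first claim.

For the second, write $\ov=\sum_i|T_i\cap\bigcup_{l<i}T_l|$. For a fixed set $B$ of size at most $nm$, property (b) gives
\[
\E\big[\lambda^{|T\cap B|}\big]=\sum_{Y\subseteq B}(\lambda-1)^{|Y|}\Pr[Y\subseteq T]\le(1+\lambda/Q)^{|B|}\le\exp(nm\lambda/Q).
\]
Apply this to $T_n,\dots,T_1$ in turn.
\end{proof}

\subsection{Heavy boxes are narrow}

Call a sub-box $F$ of $\Phi$ of width $k\ge1$ \emph{heavy} for $U$ if
\[
\Pr_{(f,S)\sim\pi_U}[f\in F]\ge\eta R^{-k/4}.
\]
Call $U$ \emph{good} if $Z(U)\ge\eta$ and every heavy box has width less than $k_0$.

\begin{lemma}\label{lem:good}
The set $U$ is good with probability at least $1-\eta-o(1)$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $\calE_k$ be the event that $e_1,\dots,e_j$ all lie in some common sub-box of width $k$. We first bound its probability under $\pi^{\otimes j}$.

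On $\calE_k$, there is a set $C\subseteq[q]$ of size $k$ such that $\spn_{M_c}(e_1,\dots,e_j)$ is a proper subflat of $\Phi_c$ for each $c\in C$. Let
\[
C_i=\{c\in C:e_i\in\spn_{M_c}(e_1,\dots,e_{i-1})\}.
\]
In each matroid the rank increases at most $t$ times along the sequence, so $\sum_i|C_i|\ge(j-t)k$.

There are at most $q^k2^{jk}$ choices for $(C,C_1,\dots,C_j)$. Fix one of them. For each $i$, the following must happen: for every $c\in C_i$, the span of $e_1,\dots,e_{i-1}$ in $M_c$ is a proper subflat of $\Phi_c$ and contains $e_i$. Given $e_1,\dots,e_{i-1}$, this has probability at most $R^{-|C_i|}$ by property (c). Therefore
\[
\pi^{\otimes j}(\calE_k)\le q^k\,2^{jk}R^{-(j-t)k}\le R^{-0.7jk},
\]
where we used $t\le0.1j$, $q\le R^{0.1j}$, and $2\le R^{0.1}$ for large $q$. By Lemma~\ref{lem:replica} and the Cauchy--Schwarz inequality,
\[
\E_U\big[\one\{Z(U)\ge\eta\}\,\pi_U^{\otimes j}(\calE_k)\big]\le\eta^{-j}\sqrt{\E_{\pi^{\otimes j}}[\delta^{-2\ov}]\cdot\pi^{\otimes j}(\calE_k)}\le\eta^{-j}\exp(jk_0/2)\,R^{-0.35jk}.
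\]
If $U$ has a heavy box of width $k$, then $\pi_U^{\otimes j}(\calE_k)\ge\eta^jR^{-jk/4}$. So for $k\ge\max\{1,k_0\}$,
\[
\Pr[Z(U)\ge\eta\text{ and some box of width }k\text{ is heavy}]\le\eta^{-2j}\big(2R^{-0.1}\big)^{jk}.
\]
The sum of these bounds over $k$ is $o(1)$. Together with \eqref{eq:Z}, this proves the lemma.
\end{proof}

\subsection{Resampling within a piece}

For each good $U$, we split most of $\supp\pi_U$ into \emph{pieces}, breaking ties by a fixed rule. Start with $X=\supp\pi_U$. For a box $F$, write $X[F]$ for the set of pairs in $X$ whose first entry lies in $F$. While $\pi_U(X)\ge\eta$, choose a sub-box $F$ of $\Phi$, possibly $\Phi$ itself, that maximizes
\[
\pi_U(X[F])\cdot L^{\dpt(F)}.
\]
Declare $P=X[F]$ to be a piece with box $F$, and remove it from $X$.

The pieces have two properties. First, comparing $F$ with $\Phi$ gives
\[
\pi_U(P)\ge\eta L^{-\dpt(F)}\ge\eta R^{-\wdt(F)/4}.
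\]
So the process terminates, and $F$ is either heavy or equal to $\Phi$. As $U$ is good, \eqref{eq:k0} yields
\begin{equation}\label{eq:mass}
\pi_U(P)\ge\eta\,2^{-\ell}.
\end{equation}
Second, comparing $F$ with any sub-box $F''$ of $F$ gives
\begin{equation}\label{eq:piece}
\pi_U(P[F''])\le\pi_U(P)\cdot L^{\dpt(F)-\dpt(F'')}.
\end{equation}

If $U$ is good and $x=(e,T)$ belongs to a piece $P$, we \emph{resample}: we draw $x'=(e',T')$ from $\pi_U$ conditioned on $P$. Since $T'\subseteq U=W\cup T$, we have
\begin{equation}\label{eq:fragment}
T'\setminus W\subseteq T\cap T'.
\end{equation}
We say that the experiment \emph{succeeds} if we resample and $|T\cap T'|<\ell$.

\begin{lemma}\label{lem:success}
For large $q$, the experiment succeeds with probability at least $1-3\eta$.
\end{lemma}

\begin{proof}
Given a good $U$, the pair $x$ has law $\pi_U$, so it lies in no piece with probability less than $\eta$. By Lemma~\ref{lem:good}, we resample with probability at least $1-2\eta-o(1)$.

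Given a good $U$, inequality \eqref{eq:mass} shows that each outcome $(x,x')$ has probability at most $\eta^{-1}2^\ell\,\pi_U(x)\pi_U(x')$. The overlap of two pairs is $|T\cap T'|$. By Lemma~\ref{lem:replica} with $n=2$ and properties (a) and (b), the probability that we resample and $|T\cap T'|\ge\ell$ is at most
\[
\frac{2^\ell}{\eta^2}\E_{\pi^{\otimes2}}\big[\delta^{-\ov}\one\{\ov\ge\ell\}\big]
\le\frac{2^\ell}{\eta^2}\sum_{i\ge\ell}\binom{\lfloor m\rfloor}{i}(\delta Q)^{-i}
\le\frac1{\eta^2}\sum_{i\ge1}\Big(\frac6{\delta\sqrt Q}\Big)^i=o(1).
\]
In the second inequality we used $\binom{\lfloor m\rfloor}i\le(3m/i)^i$ and $m/i\le\sqrt Q$ for $i\ge\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
By Lemma~\ref{lem:success} and Markov's inequality, with probability at least $1-6\eta$ the set $W$ satisfies $\Pr[\text{success}\mid W]\ge1/2$. Fix such a $W$, and let $\pi'$ be the law of $(e',T'\setminus W)$ conditioned on $W$ and on success. Conditioning on success multiplies probabilities by at most $2$. Recall also that, given $W$ alone, the original pair $x=(e,T)$ still has law $\pi$.

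\medskip\noindent\emph{The uncovered sets.} On success, \eqref{eq:fragment} gives $|T'\setminus W|\le\ell-1<m/\sqrt Q$. This proves (i) and property (a). For nonempty $Y$, \eqref{eq:fragment} also shows that $Y\subseteq T'\setminus W$ has probability at most $2\Pr_\pi[Y\subseteq T]\le(Q/2)^{-|Y|}$ under $\pi'$. This is property (b).

\medskip\noindent\emph{The flats.} Let $F'$ be a sub-box of $\Phi$, and suppose that $C=\{c:F'_c\ne\Phi_c\}$ is nonempty. Fix an $x$ for which we resample, and let $F$ be the box of its piece. Put
\[
C_0=\{c\in C:F_c\subseteq F'_c\}.
\]
Since $e\in F$, the original element satisfies $e\in F'_c$ for all $c\in C_0$. For $c\in C\setminus C_0$, the flat $F_c\cap F'_c$ is a proper subflat of $F_c$. Applying \eqref{eq:piece} to the box $(F_c\cap F'_c)_c$, we get
\[
\Pr[e'\in F'\mid W,x]\le L^{-|C\setminus C_0|}.
\]
We now average over $x\sim\pi$, sum over the possible sets $C_0$, and use that $e$ is $R$-spread:
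\begin{align*}
\Pr[\text{we resample and }e'\in F'\mid W]
&\le\sum_{C_0\subseteq C}\Pr_\pi[e\in F'_c\text{ for all }c\in C_0]\cdot L^{-|C\setminus C_0|}\\
&\le\Big(\frac1R+\frac1L\Big)^{|C|}\le\Big(\frac2L\Big)^{|C|}.
\end{align*}
Under $\pi'$ the probability is therefore at most $(4/L)^{|C|}$. For large $q$ we have $L/4\ge R^{1/(5t)}$. This is property (c), and (ii) follows.

\medskip\noindent\emph{The density.} Whenever we resample, \eqref{eq:posterior} and \eqref{eq:mass} show that every pair $y$ satisfies
\[
\Pr[x'=y\mid W,x]\le\eta^{-1}2^\ell\,\pi_U(y)\le\eta^{-2}\,2^q\,\delta^{-q}\,\pi(y).
\]
Since $2\eta^{-2}\le2^q$ for large $q$, this gives (iii).
\end{proof}

\section{Deferred Proof from Section 3}\label{app:tuples}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
Take the ground set $[N]\times[t]$. Declare a subset independent in the $c$-th matroid if the map $(x,j)\mapsto e_{x,j}$ is injective on it and its image is independent in $M_c$. This is a matroid, obtained from a restriction of $M_c$ by adding parallel copies. Truncate it to rank $t$.

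Make every element active with probability $p=N^{-3/4}$. Let $\mu$ be the law of $((x,1),\dots,(x,t))$ for a uniformly random $x\in[N]$. Each point probability of each entry is at most
\[
1/N=N^{-1/4}p\le q^{-\beta q/4}p .
\]
By Theorem~\ref{thm:mix} with $\beta/4$ in place of $\beta$, with probability $1-o(1)$ there are active elements $(x_1,1),\dots,(x_t,t)$ forming a common independent set. The probability that two active elements have the same first coordinate is at most $Nt^2p^2=o(1)$. So in some outcome the indices $x_1,\dots,x_t$ are distinct.
\end{proof}

\end{document}
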